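\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\,dA}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[CMC surfaces of small volume spanning coplanar curves]{Constant mean curvature surfaces of small volume spanning coplanar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact immersed surface of constant mean curvature and small volume that spans coplanar
Jordan curves with disjoint interiors is shown to consist of one graph for each curve. This
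answers a question of R.~L\'opez. For two nearby convex curves we determine, up to constant
factors, the least volume of a connected spanning surface.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of R.~L\'opez and S.~Montiel says that a compact immersed surface of constant mean
curvature spanning a convex planar curve is a graph as soon as its volume is small
\cite{LM96}. Nothing is assumed about the genus or about self-intersections, although even a
circle spans immersed examples of every genus greater than two \cite{Kap91}. L\'opez has asked
what happens for two convex curves that lie in one plane and have disjoint interiors
\cite[Problem~3.8]{Lop25}: is there $V_0>0$ such that every surface of constant mean curvature
that spans both curves and has volume less than $V_0$ is disconnected? General references for
surfaces with planar boundary are \cite{Lop13,Lop25}.

The answer is affirmative, for any number of curves and without convexity. Let
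$P=\{x_3=0\}\subset\R^3$, let $D_1,\dots,D_k\subset P$ be pairwise disjoint closed regions
bounded by smooth Jordan curves $\Gamma_1,\dots,\Gamma_k$, and put $D=\bigcup D_i$ and
$\Gamma=\bigcup\Gamma_i$. An \emph{$H$-surface spanning $\Gamma$} is a smooth immersion
$x\colon M\to\R^3$ of a compact oriented surface, not necessarily connected, that has constant
mean curvature $H$ and maps $\partial M$ diffeomorphically onto $\Gamma$. The orientations
induced on the curves are arbitrary. The \emph{volume} of $x$ is the algebraic one,
$V=\frac13\big|\int_M\langle x,N\rangle\dA\big|$, where $N$ is the unit normal.

\begin{theorem}\label{thm:A}
There is $V_0>0$, depending only on $\Gamma$, with the following property. If
$x\colon M\to\R^3$ is an $H$-surface spanning $\Gamma$, for any $H\in\R$, and $V<V_0$, then $M$
has exactly $k$ components $M_1,\dots,M_k$, and $x$ embeds $M_i$ as a graph over $D_i$.
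\end{theorem}

The case of one convex curve is the theorem of \cite{LM96}. Two difficulties appear in general.
The flux formula bounds $H$ in terms of the signed area enclosed by $\Gamma$, and for $k\ge2$
this area can vanish. Moreover, spheres and cylinders, the usual barriers, do not enter the
convex hull of $\Gamma$, so they cannot separate the curves.

In the setting of L\'opez's question we also find the order of magnitude of the best $V_0$. It
is governed by an angle. Let $D_1$ and $D_2$ be convex, let $O$ be the midpoint of a shortest
segment joining them, and let
\[
\delta=\min\{\angle\,y_1Oy_2:\ y_1\in D_1,\ y_2\in D_2\}\in(0,\pi).
\]

\begin{theorem}\label{thm:B}
Let $k=2$, and let $D_1$ and $D_2$ be convex and contained in a common disk of radius $R$.
\begin{enumerate}
\item[(a)] If $D$ contains a disk of radius $a$, then every connected $H$-surface spanning
$\Gamma$ satisfies
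\[
V\ge c\,(a/R)^6R^3\sqrt\delta ,
\]
where $c>0$ is an absolute constant.
\item[(b)] Suppose that both curves have curvature at most $1/a$. There are $\kappa,\delta_0>0$,
depending only on $a/R$, such that if $\delta\le\delta_0$, then $\Gamma$ is spanned by a
connected embedded surface of constant mean curvature with $V=\kappa R^3\sqrt\delta$.
\end{enumerate}
\end{theorem}

For two unit circles at distance $d$ we have $\cos(\delta/2)=2/(2+d)$, so the infimum of the
volumes of connected surfaces is of order $d^{1/4}$ as $d\to0$. For two fixed convex curves
that approach each other along parallel segments, $\delta$ is of order $d$ and the infimum is
of order $d^{1/2}$.

The proofs begin with a localized flux formula, which bounds $|H|$ by a multiple of $V$ whatever
the signed area is. The height estimate of \cite{LM96}, which combines conservation of the flux
with Hurwitz's isoperimetric inequality \cite{Hur01}, then places the surface in a thin slab.
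Inside the slab we slide barriers of negative Gauss curvature between the curves. Comparison
arguments of this kind are classical in the nonexistence theory for connected minimal surfaces
\cite{Nit64,Hil72}. Rotational barriers suffice for Theorem~\ref{thm:A}. The exponent $1/2$ in
Theorem~\ref{thm:B} comes from a barrier built on confocal ellipses, used together with a height
estimate that holds at every scale around $O$. The surfaces in Theorem~\ref{thm:B}(b) are the
area minimizers of F.~Duzaar and K.~Steffen \cite{DS92,DS93}, which we show to be connected.

Section~\ref{sec:prelim} collects the integral estimates, the rotational barriers and the facts
about graphs that we need. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Sections~\ref{sec:A} and~\ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write points of $\R^3$ as $(y,z)$, with $y=(x_1,x_2)\in P$ and $z=x_3$, and we also regard
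$y$ and $z$ as functions on $M$. The gradients in $P$ and in $M$ are $\nabla$ and $\nabla^M$.
The area of $M$ is $A$, the length of $\Gamma$ is $L$, and $\mu$ is the outward unit conormal
along $\partial M$. Our convention is $\Delta x=2HN$, and we choose $N$ so that $H\ge0$. For
every smooth vector field $Y$ on $\R^3$,
\begin{equation}\label{eq:first}
\int_M\big(\Div_MY+2H\langle Y,N\rangle\big)\dA=\int_{\partial M}\langle Y,\mu\rangle\,d\ell .
\end{equation}
If $\eta$ is a smooth function on $P$, the form $\eta\,dx_1\wedge dx_2$ is exact, and Stokes'
theorem gives
\begin{equation}\label{eq:degree}
\int_M\eta(y)N_3\dA=\sum_{i=1}^k\varepsilon_i\int_{D_i}\eta ,
\end{equation}
where $\varepsilon_i=\pm1$ records the orientation induced on $\Gamma_i$.

If $H=0$, then $M$ has no closed component and $z$ is harmonic, so $z\equiv0$ and $V=0$.

\begin{lemma}\label{lem:identities}
Every $H$-surface spanning $\Gamma$ satisfies
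\[
\int_M(1-N_3^2)\dA=2HV,\qquad
\int_MN_3^2\dA=HV+\frac12\int_{\partial M}\langle x,\mu\rangle\,d\ell .
\]
The volume does not depend on the choice of the origin in $P$.
\end{lemma}

\begin{proof}
The forms $x_1x_3\,dx_2$ and $x_2x_3\,dx_1$ vanish along $\partial M$. Integrating their
differentials, we see that the three integrals $\int_Mx_jN_j\dA$ are equal. Hence
$V=|\int_MzN_3\dA|$, which proves the last assertion. Taking $Y=z\,e_3$ in \eqref{eq:first} gives
\[
\int_M(1-N_3^2)\dA=-2H\int_MzN_3\dA .
\]
The left hand side is nonnegative, so the right hand side equals $2HV$. Taking $Y=x$ now gives
$2A-6HV=\int_{\partial M}\langle x,\mu\rangle\,d\ell$, and the second identity follows by
subtraction.
\end{proof}

\begin{proposition}\label{prop:estimates}
Suppose that $D$ contains a disk of radius $a$ and is contained in a disk of radius $R$. Let $x$
be an $H$-surface spanning $\Gamma$.
\begin{enumerate}
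\item[(a)] If $V\le a^3$, then $H\le RLV/(2a^6)$ and $A\le2RL$.
\item[(b)] If $H^2A<4\pi$, then $M$ has no closed component and $|z|\le HA/(2\pi)$ on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put the origin at the centre of the larger disk, so that
$|\int_{\partial M}\langle x,\mu\rangle\,d\ell|\le RL$. Let $\eta\ge0$ be smooth, with compact
support in the interior of the smaller disk and with $|\nabla\eta|\le1$. The field
$Y=\eta(y)e_3$ vanishes on $\Gamma$, and $\Div_MY=-N_3\langle\nabla\eta,N\rangle$. By
\eqref{eq:first}, \eqref{eq:degree}, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:identities},
\[
2H\int_P\eta\le\int_M|N_3|\sqrt{1-N_3^2}\dA\le\Big(HV+\frac{RL}2\Big)^{1/2}(2HV)^{1/2}.
\]
The supremum of $\int_P\eta$ over such functions is $\pi a^3/3>a^3$. Therefore
\[
4a^6H^2\le2H^2V^2+RL\,HV .
\]
For $V\le a^3$ this is the bound for $H$. Adding the two identities of
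Lemma~\ref{lem:identities}, we get $A\le3HV+RL/2\le2RL$.

(b) A closed immersed surface satisfies Willmore's inequality $\int H^2\dA\ge4\pi$, so every
component of $M$ has boundary. The height estimate is due to L\'opez and Montiel \cite{LM96}, and
we recall their argument. We may assume $H>0$. Let $t\in(0,\max z)$ be a regular value of $z$,
and let $\ell(t)$ be the length of the level set $\{z=t\}$, which is not empty. The integral of
$N_3$ over $\{z\ge t\}$ is the signed area enclosed by the level curves. By the isoperimetric
inequality for closed curves that need not be simple \cite{Hur01}, its absolute value is at most
$\ell(t)^2/(4\pi)$. Formula \eqref{eq:first} on $\{z\ge t\}$, with $Y=e_3$, thus gives
\[
\int_{\{z=t\}}|\nabla^Mz|\,d\ell\le\frac H{2\pi}\,\ell(t)^2 .
\]
By the Cauchy--Schwarz inequality, $\int_{\{z=t\}}|\nabla^Mz|^{-1}d\ell\ge2\pi/H$, and the coarea
formula yields $A\ge(2\pi/H)\max z$. The same argument applies to $-z$.
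\end{proof}

We use the maximum principle \cite{GT01} in the following standard form.

\begin{lemma}\label{lem:touch}
Let $S$ be a smooth embedded surface, with mean curvature $H_S$ with respect to a unit normal
$n$. Suppose that $x$ maps an interior point $m$ of $M$ into $S$, and a neighbourhood of $m$ into
the closed side of $S$ to which $n$ points. Then $H_S\le H$ at $x(m)$. If $H_S\equiv H$, then $x$
maps a neighbourhood of $m$ into $S$.
\end{lemma}

No condition on the orientation of $M$ is needed, because its mean curvature at $m$ with respect
to $n$ is either $H$ or $-H$.

Our barriers bound solids with convex horizontal sections. Let $p(\theta,z)$ be the support
function of the section at height $z$, and assume that $p$ is smooth and $p+p_{\theta\theta}>0$.
With $\nu=(\cos\theta,\sin\theta,0)$ and $\tau=(-\sin\theta,\cos\theta,0)$, the lateral surface
$S$ of the solid is parametrized by $X=p\,\nu+p_\theta\,\tau+z\,e_3$. Then
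\[
X_\theta=(p+p_{\theta\theta})\tau,\qquad X_z=p_z\nu+p_{\theta z}\tau+e_3,\qquad
n=\frac{\nu-p_ze_3}{\sqrt{1+p_z^2}},
\]
where $n$ is the outer normal. With respect to $n$,
\begin{equation}\label{eq:support}
2H_S=\frac{(p+p_{\theta\theta})\,p_{zz}-1-p_z^2-p_{\theta z}^2}
{(p+p_{\theta\theta})\,(1+p_z^2)^{3/2}} .
\end{equation}
The first example is the solid of revolution
\[
T(y_0,\rho)=\big\{(y,z):\ |y-y_0|\le\rho+z^2/\rho,\ |z|\le\rho/2\big\},\qquad y_0\in P,\ \rho>0 .
\]
Its lateral surface satisfies
\begin{equation}\label{eq:tube}
H_S=\frac{1-2z^2/\rho^2}{2(\rho+z^2/\rho)(1+4z^2/\rho^2)^{3/2}}
\ge\frac1{10\sqrt2\,\rho}>\frac1{15\rho}.
\end{equation}

Let $F\subset P$ be compact. We call $\rho>0$ \emph{admissible for $F$} if the set
$U=\{y\in P:\dist(y,F)>\rho\}$ is connected and every point of $P\setminus\Int F$ is at distance
at most $\rho$ from $\overline U$. If $F$ is convex, every $\rho$ is admissible. Since
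$P\setminus D$ is connected and $\Gamma$ has a tubular neighbourhood, every small $\rho$ is
admissible for $D$.

\begin{lemma}\label{lem:sweep}
Let $F\supset\Gamma$ be a compact subset of $P$, and let $\rho$ be admissible for $F$. If an
$H$-surface spanning $\Gamma$ satisfies $H\le1/(15\rho)$ and $|z|<\rho/2$, then
$x(\Int M)\subset\Int F\times\R$.
\end{lemma}

\begin{proof}
Let $U'$ be the set of $y_0\in U$ such that $T(y_0,\rho)\cap x(M)=\emptyset$. It is open and
nonempty. If $y_0\in\overline{U'}$, then $x(M)$ does not meet the interior of $T(y_0,\rho)$, nor
its top and bottom faces. By Lemma~\ref{lem:touch} and \eqref{eq:tube},
\begin{equation}\label{eq:free}
T(y_0,\rho)\cap x(\Int M)=\emptyset .
\end{equation}
If in addition $y_0\in U$, then $T(y_0,\rho)$ does not meet $\Gamma$, so $y_0\in U'$. Since $U$
is connected, $U'=U$, and \eqref{eq:free} holds for all $y_0\in\overline U$. These solids cover
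$(P\setminus\Int F)\times[-\rho/2,\rho/2]$.
\end{proof}

The last two lemmas of this section concern a single curve and the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\Div\frac{\nabla u}{W}=-2H\ \text{ in }D,\qquad u=0\ \text{ on }\Gamma,\qquad
W=\sqrt{1+|\nabla u|^2}.
\end{equation}
Solutions are understood to be smooth up to the boundary. They are unique, and for $H>0$ they
satisfy $u>0$ in $\Int D$ and $\nabla u\ne0$ on $\Gamma$.

\begin{lemma}\label{lem:exist}
Let $k=1$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:dirichlet} has a solution for all sufficiently small $H\ge0$.
\item[(b)] If $D$ is convex and contained in a unit disk, then there is a solution for
$0\le H\le1/4$, and $u\le3H$. If a disk of radius $a$ contained in $D$ touches $\Gamma$ at a
point, then $|\nabla u|/W\ge Ha$ at that point.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the implicit function theorem at $u=0$ and elliptic regularity. In (b),
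let $H>0$. Each tangent line of $\Gamma$ bounds a strip of width $2$ that contains $D$. The piece
of the cylinder of radius $1/(2H)$ that is a positive graph over this strip, with zero boundary
values, is an upper barrier. Hence any solution has $|\nabla u|/W\le2H\le1/2$ on $\Gamma$. Since
$|\nabla u|$ attains its maximum on $\Gamma$, we get $|\nabla u|\le3H$ and $u\le3H$ in $D$.
Existence follows by the method of continuity \cite{GT01}. For the last assertion, use as a lower
barrier the cap of the sphere of radius $1/H$ over the disk of radius $a$.
\end{proof}

The next lemma is a known consequence of the flux formula \cite{Lop13,Lop25}. We include the
proof.

\begin{lemma}\label{lem:unique}
Let $k=1$, and let $x$ be a connected $H$-surface spanning $\Gamma$ with
$x(\Int M)\subset\Int D\times\R$. If \eqref{eq:dirichlet} has a solution $u$, then $x$ is an
embedding onto the graph of $u$ or of $-u$.
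\end{lemma}

\begin{proof}
We first show that $z\equiv u(y)$ or $z\equiv-u(y)$. This is clear for $H=0$, so let $H>0$. The
vertical translates of the graph of $u$ have mean curvature $H$ with respect to the downward
normal. By Lemma~\ref{lem:touch} and connectedness, if $z-u(y)$ attains its maximum at an
interior point, then it is constant, hence zero. The same holds for $-z-u(y)$. In particular
$|z|\le u(y)$ on $M$. Differentiating in the direction $-\mu$ along $\partial M$, we get
\begin{equation}\label{eq:conormal}
|\mu_3|\le-\langle\nabla u,\mu\rangle\le|\nabla u|\sqrt{1-\mu_3^2},
\end{equation}
so $|\mu_3|\le|\nabla u|/W$. On the other hand, \eqref{eq:first} with $Y=e_3$,
\eqref{eq:degree} and \eqref{eq:dirichlet} give
\[
\Big|\int_{\partial M}\mu_3\,d\ell\Big|=2H|D|=\int_\Gamma\frac{|\nabla u|}W\,d\ell .
\]
After a reflection in $P$, if necessary, we conclude that $\mu_3=-|\nabla u|/W$ and that equality
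holds throughout \eqref{eq:conormal}. Hence a collar of $\partial M$ is the graph of a function
$v\le u$ over a collar of $\Gamma$ in $D$, with $v=u$ and $\nabla v=\nabla u$ on $\Gamma$. It
satisfies
\[
\Div\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=\pm2H\ge-2H .
\]
By Hopf's boundary point lemma, $v=u$ at some interior point. There $z-u(y)$ attains its maximum,
and so $z\equiv u(y)$.

Thus $x$ is an immersion into the graph, and $y\colon M\to D$ is a local diffeomorphism with
$y^{-1}(\Gamma)=\partial M$. It is a covering map, and it has one sheet because it is injective
on $\partial M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Fix $a$ and $R$ as in Proposition~\ref{prop:estimates}, and fix $\rho$ admissible for $D$. By
Lemma~\ref{lem:exist}(a), there is $H_0>0$ such that \eqref{eq:dirichlet} is solvable on every
$D_i$ for $0\le H\le H_0$. We decrease $H_0$ until
\[
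15\rho H_0\le1,\qquad 2RL\,H_0^2<4\pi,\qquad \frac{RL\,H_0}\pi<\frac\rho2 ,
\]
and we set
\[
V_0=\min\Big\{a^3,\ \frac{2a^6H_0}{RL}\Big\}.
\]

Let $x$ be an $H$-surface spanning $\Gamma$ with $V<V_0$. Proposition~\ref{prop:estimates} shows
that $H\le H_0$, that $A\le2RL$, that $M$ has no closed component and that $|z|<\rho/2$. By
Lemma~\ref{lem:sweep} with $F=D$, the interior of $M$ is mapped into $\Int D\times\R$. Each
component of $M$ therefore lies over a single $D_i$, and its boundary is mapped onto $\Gamma_i$.
So there are exactly $k$ components, and each one is a graph by Lemma~\ref{lem:unique}. \qed

\begin{remark}
The hypothesis that the curves have disjoint interiors allows the barriers to reach every point
of $\Gamma$ from infinity. It cannot be dropped, since two nested curves bound a planar annulus,
which is connected and has zero volume.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

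We scale so that $R=1$. Then $a\le1$, and $L\le4\pi$ by convexity.
Proposition~\ref{prop:estimates} gives
\begin{equation}\label{eq:normalized}
H\le\frac{2\pi V}{a^6}\quad\text{and}\quad A\le8\pi\qquad\text{if }V\le a^3 .
\end{equation}
If also $H\le1/15$, then $M$ has no closed component and $|z|\le4H<1/2$, so
Lemma~\ref{lem:sweep} can be used with $\rho=1$. We put the origin at $O$ and choose the axes so
that the shortest segment has endpoints $(0,d/2)\in\Gamma_1$ and $(0,-d/2)\in\Gamma_2$. Then
\[
D_1\subset\{x_2\ge d/2\},\qquad D_2\subset\{x_2\le-d/2\},\qquad D\subset\{|y|\le2\}.
\]

The solid $T(y_0,\rho)$ has width and height of order $\rho$. We need a barrier whose section by
$P$ has width of order $\rho$, but whose height is of order $\sqrt\rho$. For $s\ge0$ let
$\mathcal E_s\subset P$ be the filled ellipse with foci $(\pm1,0)$ and semiaxes $\cosh s$ and
$\sinh s$, so that $\mathcal E_0$ is a segment. For $0<\rho\le1/2$ put
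\begin{equation*}
\begin{split}
&\sigma=\frac{\sqrt\rho}2,\qquad s(z)=\frac{|z|}\sigma+\frac{z^2}{\sigma^2},\\
&E=\big\{(y,z):\ \dist(y,\mathcal E_{s(z)})\le\rho,\ |z|\le\sigma/2\big\}.
\end{split}
\end{equation*}
In this range $s\le3/4$, hence $\cosh s<1.3$ and $\sinh s<0.9$.

\begin{lemma}\label{lem:blade}
Let $y_0\in P$ and $\lambda>0$. Suppose that $x(M)$ does not meet the interior of
$y_0+\lambda E$, and that an interior point of $M$ with $|z|<\lambda\sigma/2$ is mapped into
$y_0+\lambda E$. Then $\lambda H\ge\sigma/1300$.
\end{lemma}

\begin{proof}
We may assume that $y_0=0$, that $\lambda=1$, and that $z\ge0$ at the point of contact.

\emph{The case $z>0$.} The support function of the section is $p=\rho+q$, where
$q=(\sinh^2s+\cos^2\theta)^{1/2}$. Let $w=(\sinh s)/q\in(0,1]$. Differentiation gives
\begin{equation*}
\begin{split}
&q_s=w\cosh s,\qquad q_{s\theta}=\frac{q_s\sin\theta\cos\theta}{q^2},\qquad
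q+q_{\theta\theta}=\frac{q_s^2}q,\\
&q_{ss}=\frac{q^4+\sin^2\theta\cos^2\theta}{q^3}\ge\frac{\cos^2\theta}{q^3}=\frac{1-w^2}q .
\end{split}
\end{equation*}
In particular $(q+q_{\theta\theta})q_{ss}=q_s^2+q_{s\theta}^2$. Also $1/\sigma\le s'\le2/\sigma$
and $s''=2/\sigma^2$. The numerator $\mathcal N$ in \eqref{eq:support} therefore satisfies
\[
\mathcal N=\rho\,(q_{ss}s'^2+q_ss'')+(q+q_{\theta\theta})\,q_ss''-1
\ge\frac1q\Big(4(1-w^2)+\frac{2w^3}{\sigma^2}-q\Big).
\]
We have $4w^2\le2+w^3/\sigma^2$. This is clear if $w^2\le1/2$, and otherwise $w/\sigma^2>4$,
because $\sigma^2\le1/8$. Since $q\le\cosh s<1.3$, we obtain
\[
q\,\mathcal N\ge\frac12\Big(1+\frac{w^3}{\sigma^2}\Big).
\]
For the denominator in \eqref{eq:support} we use
\[
q\,(p+p_{\theta\theta})=\rho q+q_s^2<3,\qquad
(1+p_z^2)^{3/2}\le\Big(1+\frac{3w}\sigma\Big)^3\le\frac{108}\sigma\Big(1+\frac{w^3}{\sigma^2}\Big).
\]
Thus $H_S\ge\sigma/1296$, and Lemma~\ref{lem:touch} applies.

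\emph{The case $z=0$.} The point of contact is at distance $\rho$ from some $y_1\in\mathcal E_0$,
so it lies on the lateral surface of $T(y_1,\rho)$. Moreover
\[
q-|\cos\theta|\ge\cosh s-1\ge\frac{z^2}{2\sigma^2}\ge\frac{z^2}\rho .
\]
Comparing support functions, we see that the sections of $T(y_1,\rho)$ near $P$ are contained in
those of $E$. Lemma~\ref{lem:touch} and \eqref{eq:tube} give $H\ge1/(15\rho)>\sigma/1300$.
\end{proof}

We shall shrink these barriers towards $O$. The next estimate keeps the surface away from their
top and bottom faces.

\begin{lemma}\label{lem:height}
There are absolute constants $H_1\in(0,1/15]$ and $C_1>0$ with the following property. Let $x$ be
an $H$-surface spanning $\Gamma$, with $H\le H_1$ and $|x_2|\le2$ on $M$. Let $\lambda\ge0$, and
suppose that $|x_1|\le\lambda$ at all points of $M$ where $x_2=0$. Then
\[
|z|\le C_1H\,(|x_2|+\lambda)\quad\text{on }M .
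\]
\end{lemma}

\begin{proof}
We may assume $H>0$ and, passing to the limit afterwards, $\lambda>0$. In the half-plane
$x_2\ge0$ use the polar coordinates $x_1=r\sin\omega$, $x_2+2=r\cos\omega$, so that $r\ge2$ and
$|\omega|<\pi/2$. The function $g=r^{-1/4}\cos(\omega/2)$ is positive and bounded, it has bounded
gradient, and $\Delta g=-\frac3{16}r^{-9/4}\cos(\omega/2)$. By homogeneity there is $c_0>0$ such
that
\begin{equation}\label{eq:super}
\Delta g\le-c_0|\nabla^2g| .
\end{equation}
On the segment $\{|x_1|\le1,\ x_2=0\}$ we have $|\tan\omega|\le1/2$, and so
\[
\partial_2g=r^{-5/4}\Big(\frac12\sin\omega\sin\frac\omega2-\frac14\cos\omega\cos\frac\omega2\Big)<0 .
\]
Fix $b>0$ such that $1+b\,\partial_2g<0$ on this segment. For $|x_2|\le3$ define
\[
v(y)=8H\Big[\,|x_2|-\frac{x_2^2}4+b\lambda\,g\Big(\frac{x_1}\lambda,\frac{|x_2|}\lambda\Big)\Big].
\]
There is an absolute constant $C_1$ such that $0<v\le C_1H(|x_2|+\lambda)$, and
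$|\nabla v|\le C_1H$ where $x_2\neq0$. Put $W=\sqrt{1+|\nabla v|^2}$. We choose $H_1$ so small
that $|\nabla v|^2\le c_0$ and $W^3<2$. By \eqref{eq:super}, the term containing $g$ makes a
nonpositive contribution to $\Delta v-W^{-2}\nabla^2v(\nabla v,\nabla v)$. Hence
\begin{equation}\label{eq:strict}
\Div\frac{\nabla v}W\le-\frac{4H}{W^3}<-2H\qquad\text{for }x_2\ne0 .
\end{equation}

Suppose that $z-v(y)$ has a positive maximum on $M$. It is attained at an interior point $m$. By
\eqref{eq:strict} and Lemma~\ref{lem:touch}, applied to a vertical translate of the graph of $v$,
we have $x_2=0$ at $m$. Then $|x_1|\le\lambda$ at $m$, and by the choice of $b$ the derivative of
$v$ there in each of the directions $\pm e_2$ is a negative number $-\beta$. Every tangent vector
$\xi\in\R^3$ of $M$ at $m$ must satisfy
\[
\xi_3-\xi_1\,\partial_1v+\beta|\xi_2|\le0 .
\]
Applying this to $\xi$ and $-\xi$ gives $\xi_2=0$ and $\xi_3=\xi_1\,\partial_1v$. This is
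impossible, since the tangent plane has dimension two. Thus $z\le v(y)$, and in the same way
$-z\le v(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(a)}]
Let $\rho=\delta/8<1/2$, so that $\sigma=\sqrt{\delta/32}$. We claim that no connected
$H$-surface spanning $\Gamma$ satisfies
\begin{equation}\label{eq:small}
V\le a^3,\qquad H\le H_1,\qquad 10\,C_1H<\sigma,\qquad 2600\,H<\sigma .
\end{equation}
This proves (a). Indeed, since $\delta<\pi$, a connected surface then has either $V>a^3\ge a^6$,
or $V\le a^3$ and $H\ge c_1\sqrt\delta$ with an absolute constant $c_1>0$. In the second case
\eqref{eq:normalized} gives $V\ge c_1a^6\sqrt\delta/(2\pi)$.

Suppose that $M$ is connected and that \eqref{eq:small} holds. Lemma~\ref{lem:sweep}, with
$F=\{|y|\le2\}$ and radius $1$, shows that $|y|\le2$ on $M$. The function $x_2$ takes both signs
on $M$, so its zero set $Z$ is not empty. Let $\lambda_1=\max_Z|x_1|$. By
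Lemma~\ref{lem:height},
\begin{equation}\label{eq:cone}
|z|\le C_1H\,(|x_2|+\lambda_1)\quad\text{on }M .
\end{equation}
If $\lambda_1=0$, then $Z\subset x^{-1}(O)$ is finite. But $M\setminus Z$ is disconnected, and a
finite set does not disconnect a surface. So $\lambda_1>0$.

The $x_1$-axis separates $D_1$ from $D_2$. By the definition of $\delta$, each of its two
half-axes is a side of an open sector with vertex $O$ and angle $\delta/2$ that does not meet $D$.
Let $\epsilon_+$ and $\epsilon_-$ be the signs of $x_2$ in the sectors adjacent to the positive
and to the negative half-axis, and put
\[
B=\big((3,\epsilon_+\rho,0)+E\big)\cup\big((-3,\epsilon_-\rho,0)+E\big).
\]
This compact set has the following properties.
\begin{enumerate}
\item On $B$ we have $|x_1|>1$ and $|x_2|<2$.
\item $B$ contains the points $(\pm3,0,z)$ with $|z|\le\sigma/2$.
\item $\lambda B\cap\Gamma=\emptyset$ for all $\lambda>0$. Indeed, the two pieces of $B\cap P$
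satisfy $\pm x_1\ge3/2$ and $0\le\epsilon_\pm x_2\le2\rho$. They are seen from $O$ within an
angle $4\rho/3<\delta/2$ of the half-axes, on the side of the sectors.
\end{enumerate}

A point of $Z$ with $|x_1|=\lambda_1$ has $|z|\le C_1H\lambda_1<\sigma\lambda_1/6$. By (2), its
image lies in $(\lambda_1/3)B$. By (1), $\lambda B$ does not meet $x(M)$ for $\lambda\ge2$. Hence
there is a largest $\lambda_0$ such that $\lambda_0B$ meets $x(M)$, and
\[
\lambda_1/3\le\lambda_0<2 .
\]
By maximality, $x(M)$ does not meet the interior of $\lambda_0B$. A point of contact is interior
to $M$ by (3). By (1), \eqref{eq:cone} and \eqref{eq:small}, it satisfies
\[
|z|\le C_1H\,(2\lambda_0+3\lambda_0)<\lambda_0\sigma/2 .
\]
Lemma~\ref{lem:blade} now gives $2H\ge\lambda_0H\ge\sigma/1300$, which contradicts
\eqref{eq:small}.
\end{proof}

For part (b) we use the existence and regularity theory for area minimizers with prescribed
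boundary and volume, in the following special case. We write $[D]$ for the current defined by $D$
with the upward orientation, and $\mathbf M$ for the mass.

\begin{proposition}[Duzaar and Steffen \cite{DS92,DS93}]\label{prop:DS}
Let $V>0$. Among the integer multiplicity rectifiable $2$-currents $\mathcal T$ in $\R^3$ with
compact support such that
\[
\partial\mathcal T=\partial[D],\qquad \mathcal T(x_3\,dx_1\wedge dx_2)=V,
\]
there is one of least mass. Its support $S$ is a smooth compact embedded surface, oriented by
$\mathcal T$, with constant mean curvature and with $\partial S\subset\Gamma$. The multiplicity
is locally constant on $S\setminus\Gamma$, it equals one near $\partial S$, and it jumps by one
across any component of $\Gamma$ that lies in the interior of $S$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(b)}]
Let $V=\kappa\sqrt\delta$. The constant $\kappa=\kappa(a)$ is fixed at the end of the proof, and
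then $\delta_0\le a/32$ is chosen so that $2\pi\kappa\sqrt{\delta_0}\le a^6/15$. Let $\mathcal T$
be given by Proposition~\ref{prop:DS}. For $j\ge1$ let $S_j$ be the closure of the part of
$S\setminus\Gamma$ with multiplicity at least $j$. The disjoint union $M$ of the $S_j$ is an
$H$-surface spanning $\Gamma$, with volume $V$. If $M$ is connected, then $M=S_1$ is embedded and
we are done. We assume that $M$ is disconnected, and we construct a competitor of smaller mass.

We have $V\le a^3$, and \eqref{eq:normalized} gives $H\le1/15$. So $M$ has no closed component,
and it consists of one component spanning $\Gamma_1$ and one spanning $\Gamma_2$. We apply to each
of them Lemma~\ref{lem:sweep}, with $F=D_i$ and $\rho=1$, and then Lemmas~\ref{lem:exist}(b)
and~\ref{lem:unique}. Both components are graphs. They are oriented upwards by $\mathcal T$, they
have the same mean curvature, and $V>0$. Therefore $\mathcal T$ is the graph over $D$ of the
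nonnegative function $u$ that solves \eqref{eq:dirichlet} on each $D_i$. We extend $u$ by zero to
a Lipschitz function on $P$. By Blaschke's rolling theorem \cite{Sch14}, each point of $\Gamma$
lies on a disk of radius $a$ contained in $D$. Since $V=\int_Du$ and $|D|\le\pi$,
Lemma~\ref{lem:exist}(b) gives
\begin{equation}\label{eq:lower}
H\ge\frac V{3\pi},\qquad \frac{|\nabla u|}W\ge Ha\quad\text{on }\Gamma .
\end{equation}

Next we find a rectangle in which the gap between $D_1$ and $D_2$ is thin. Choose $y_i\in D_i$
with $\angle\,y_1Oy_2=\delta$. Replacing $x_1$ by $-x_1$ if necessary, we can write
$y_1=(s_1,t_1)$ and $y_2=(s_2,-t_2)$, with
\[
d/2\le t_i\le s_i\tan\delta\le2\delta s_i .
\]
Let $s_0=\min\{s_1,s_2\}\le2$, and put
\[
l=\frac{as_0}4\le\frac a2,\qquad h=4\delta s_0=\frac{16\,\delta l}a\le\frac l2,\qquad
Q=[0,l]\times[-l,l].
\]
The segment from $(0,d/2)$ to $y_1$ lies in $D_1$, and over $0\le x_1\le l$ it satisfies
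$x_2\le d/2+2\delta s_0\le h$. The disk of radius $a$ that touches $\Gamma_1$ from inside at
$(0,d/2)$ contains $[0,l]\times\{a+d/2\}$. By convexity, $D_1\supset[0,l]\times[h,l]$. In the
same way $D_2\supset[0,l]\times[-l,-h]$. Consequently
\begin{equation}\label{eq:gap}
|Q\setminus D|\le2hl=\frac{32\,\delta l^2}a ,
\end{equation}
and over each $x_1\in[0,l]$ the curve $\Gamma_1$ has a point with $0<x_2\le l/2$.

Fix a smooth function $\eta_0\ge0$ with compact support in $(0,1)\times(-1,1)$ and equal to $1$ on
$[\frac14,\frac34]\times[-\frac12,\frac12]$. Let $\eta(y)=l\,\eta_0(y/l)$. Since $l\le a/2$, some
translate $\tilde\eta$ of $\eta$ is supported in $\Int D_1$. The function $\zeta=\eta-\tilde\eta$
is nonnegative on $\Gamma$, and
\[
\int_P\zeta=0,\qquad\int_D\zeta\le0,\qquad\int_\Gamma\zeta\,d\ell\ge\frac{l^2}2,\qquad
\int_P|\nabla\zeta|^2\le C_2l^2 ,
\]
where $C_2$ is an absolute constant. By \eqref{eq:dirichlet} and \eqref{eq:lower},
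\begin{equation}\label{eq:gain}
\int_D\frac{\langle\nabla u,\nabla\zeta\rangle}W
=2H\int_D\zeta-\int_\Gamma\zeta\,\frac{|\nabla u|}W\,d\ell\le-\frac{Hal^2}2 .
\end{equation}

For $t>0$ let $\mathcal T_t$ be the graph of $u+t\zeta$ over a large disk $G\supset D\cup Q$,
oriented upwards, minus the current $[G\setminus D]$. Then $\partial\mathcal T_t=\partial[D]$ and
$\mathcal T_t(x_3\,dx_1\wedge dx_2)=\int_P(u+t\zeta)=V$. The two pieces cancel outside $D\cup Q$.
The Hessian of the function $\xi\mapsto\sqrt{1+|\xi|^2}$ is at most the identity, so
\eqref{eq:gap} and \eqref{eq:gain} give
\begin{equation*}
\begin{split}
\mathbf M(\mathcal T_t)&\le\int_{D\cup Q}\sqrt{1+|\nabla u+t\nabla\zeta|^2}+|Q\setminus D|\\
&\le\mathbf M(\mathcal T)+2|Q\setminus D|
+t\int_D\frac{\langle\nabla u,\nabla\zeta\rangle}W+\frac{t^2}2\int_P|\nabla\zeta|^2\\
&\le\mathbf M(\mathcal T)+l^2\Big(\frac{64\,\delta}a-\frac{Ha\,t}2+\frac{C_2t^2}2\Big).
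\end{split}
\end{equation*}
Take $t=Ha/(2C_2)$. By \eqref{eq:lower}, the last bracket equals
\[
\frac{64\,\delta}a-\frac{H^2a^2}{8C_2}\le\delta\Big(\frac{64}a-\frac{\kappa^2a^2}{72\pi^2C_2}\Big).
\]
We fix $\kappa$ so that this is negative. Then $\mathbf M(\mathcal T_t)<\mathbf M(\mathcal T)$,
which contradicts the minimality of $\mathcal T$. Hence $M$ is connected.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} is sharp in its dependence on $\delta$. We do not claim that the dependence of
the constants on $a/R$ is optimal. Proposition~\ref{prop:DS} is used only for the examples in
part~(b), and Theorems~\ref{thm:A} and~\ref{thm:B}(a) are independent of it.
\end{remark}

\end{document}
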